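\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theosin}{Theorem}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\N}{\mathbb N}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\clh}{\operatorname{cl}^{\rm h}}
\newcommand{\SX}{S_X(\bar\M)}
\newcommand{\HS}{S^{{\rm h}_M}_X(\bar\M)}
\newcommand{\Inv}{S_X(\bar\M)^{\rm inv}_M}
\newcommand{\Coh}{S_X(\bar\M)^{\rm fs}_M}
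\newcommand{\Int}{S_X(\bar\M)^{\rm int}_M}
\newcommand{\Mes}{\mathfrak M_X(\bar\M)}
\newcommand{\Mfs}{\mathfrak M_X(\bar\M)^{\rm fs}_M}
\newcommand{\FF}{\widehat F_M}

\title{The honest topology beyond invariant types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that in an NIP theory the space of all global types is normal for the honest topology over a model $M$. This extends a theorem of Baro, Fernando and Palac\'in on invariant types and answers their question. The main step is that every externally definable set has an honest definition whose negation is also honest.

We also extend Simon's retraction $F_M$ to a continuous affine retraction from all global Keisler measures onto the finitely satisfiable ones. Measures cannot be replaced by types: over a sufficiently saturated real closed field, the finitely satisfiable $2$-types are not a retract of the Stone space of global $2$-types.
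\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ be a model of a complete theory $T$, let $\bar\M$ be a monster model and let $X$ be an $M$-definable set. The \emph{trace} of an $\LL_{\bar M}$-formula $\theta(x)$ is the set $\theta(M)$ of its solutions in $M$, and the traces are the \emph{externally definable} sets. The formula $\theta$ is \emph{honest} if it implies every $\LL_M$-formula that holds on its trace. Chernikov and Simon \cite{CS13} proved that if $T$ is NIP, then each externally definable set is the trace of an honest formula. From the same circle of ideas Simon \cite{pS15} obtained a canonical continuous retraction
\[F_M:\Inv\to\Coh\]
from the global $M$-invariant types onto those finitely satisfiable in $M$. It has since been applied to definable groups and their dynamics \cite{CPS14,GR25}.

Baro, Fernando and Palac\'in \cite{BFP22} explained this map topologically. They let the honest formulas define the basic closed sets of a topology on $\SX$, and obtained a spectral space $\HS$. Their main result on it \cite[Thm.\,5.13]{BFP22} concerns the subspace of invariant types: it is normal, its closed points are the finitely satisfiable types, and $F_M$ sends each type to the closed point in its closure. After \cite[Ex.\,5.9]{BFP22} they ask whether the whole space $\HS$ is normal. We show that it is, and we determine all of its specializations. Call a formula a \emph{boundary formula} if, for some externally definable $Z\subset X$, it implies every $M$-definable set that contains $Z$ or contains $X\setminus Z$.

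\begin{theosin}[Theorem \ref{T:normal}]
Let $T$ be NIP. The spectral space $\HS$ is normal, and so is every subspace that is closed in the Stone topology. The closed points of $\HS$ are the finitely satisfiable types and the types containing a boundary formula. Any other type has exactly one proper specialization, which is finitely satisfiable. The natural retraction onto the closed points extends $F_M$.
\end{theosin}

The earlier arguments rely on Morley sequences, which are not available for arbitrary global types. We use instead the following strengthening of the existence of honest definitions.

\begin{theosin}[Theorem \ref{T:partition}]
Let $T$ be NIP. Every finite partition of $X$ into externally definable sets is the trace of a partition of $X(\bar M)$ into honest sets.
\end{theosin}

For two pieces this says that, given an externally definable $Z$, a single definable family interpolates between all $M$-definable sets $A\subset Z$ and $B\supset Z$. Two earlier results come close. In \cite[Prop.\,1.11]{CS13} the sets $A$ come from one prescribed definable family, and the interpolating formula depends on that family. By \cite[Prop.\,3.11]{CPS14}, see \cite[Fact 5.4]{BFP22}, there are disjoint honest definitions of $Z$ and $X\setminus Z$ that cover the \emph{invariant} types. Our proof only needs the formulas defining the partition to be NIP, as in the local theory of honest definitions of \cite{BKS25}.

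Since the whole space has more closed points than $\Coh$, the first theorem leaves open the strongest statement one could hope for:

\emph{Does $F_M$ extend to a continuous retraction of all of $\SX$ onto $\Coh$?}

The answer is positive for Keisler measures and negative for types.

\begin{theosin}[Theorem \ref{T:measures}]
Let $T$ be NIP. There is a continuous affine retraction from the space of all global Keisler measures on $X$ onto the measures finitely satisfiable in $M$. It extends $F_M$, preserves restrictions to $M$ and commutes with $M$-definable maps.
\end{theosin}

Such a retraction was known on the $M$-invariant measures \cite[Sec.\,3]{CPS14}.

\begin{theosin}[Theorem \ref{T:noretract}]
Let $\M$ be an $\aleph_2$-saturated o-minimal expansion of an ordered group and let $X=M^2$. Then $\Coh$ is not a retract of the Stone space $\SX$.
\end{theosin}

We also locate the obstruction to a retraction that preserves restrictions to $M$: countably many externally definable sets can always be treated simultaneously, while $\aleph_1$ of them in general cannot. Finally, we show that NIP cannot be dropped from the first theorem, but that neither normality nor the conclusion of \cite[Thm.\,5.13]{BFP22} characterizes NIP.

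The paper is organized as follows. Section \ref{S:partitions} constructs honest partitions, and Section \ref{S:topology} applies them to the honest topology. Section \ref{S:measures} extends $F_M$ to measures. Section \ref{S:limits} contains the counterexamples.

\section{Honest partitions}\label{S:partitions}

Throughout, $T$ is a complete, possibly many-sorted, $\LL$-theory, $\M\models T$ and $\lambda=2^{|M|+|T|}$. The extension $\bar\M\succ\M$ is $\lambda^+$-saturated and strongly $\lambda^+$-homogeneous. For an $M$-definable set $D$, we write $D$ for its points in $M$ and $D(\bar M)$ for its points in $\bar M$. We fix an $M$-definable set $X$. Formulas in the variable $x$ are assumed to imply $x\in X$, and their negations are taken relative to $X$.

We denote by $\Def_X(M)\subset\Ext_X(M)$ the Boolean algebras of $M$-definable and of externally definable subsets of $X$. By taking traces, we identify the types in $\Coh$ with the ultrafilters of $\Ext_X(M)$.

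\begin{definition}
An $\LL_{\bar M}$-formula $\psi(x)$ is \emph{adherent} to $Z\subset X$ if $\psi(\bar M)\cap A(\bar M)=\emptyset$ for every $A\in\Def_X(M)$ disjoint from $Z$.
\end{definition}

Thus a formula is honest exactly when it is adherent to its own trace.

\begin{remark}\label{R:adherent}
(1) The formulas adherent to $Z$ are closed under finite disjunctions and under strengthening. They are adherent to every $Z'\supset Z$. Their traces are contained in $Z$, because singletons are definable.

(2) If $\psi(M)=\emptyset$, then $\neg\psi$ is honest.

(3) Suppose that $Z_1,\dots,Z_k$ partition $X$, that $\theta_1,\dots,\theta_k$ cover $X(\bar M)$, and that each $\theta_i$ is adherent to $Z_i$. By (1) we can shrink the $\theta_i$ to a partition with the same property. Then $\theta_i(M)=Z_i$, so each $\theta_i$ is honest.
\end{remark}

The next theorem makes no assumption on $T$.

\begin{theorem}\label{T:partition}
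Let $\phi_1(x,y),\dots,\phi_k(x,y)$ be NIP formulas over $M$ and let $b\in\bar M$ be such that the sets $Z_i=\phi_i(M,b)$ partition $X$. Then there are honest formulas $\theta_1,\dots,\theta_k$ which partition $X(\bar M)$ and satisfy $\theta_i(M)=Z_i$.
\end{theorem}

\begin{proof}
Boolean combinations of NIP formulas are NIP, so we may assume that the $\phi_i(x,y)$ partition $X$ for every value of $y$. For $\eta\in\{1,\dots,k\}^j$ put
\[U_\eta(y,z_1,\dots,z_j)=\bigwedge_{r=1}^j\phi_{\eta(r)}(z_r,y).\]
By the Sauer--Shelah lemma, the number of $\eta$ for which $U_\eta(y,\bar a)$ is consistent is bounded by a polynomial in $j$, uniformly in $\bar a\in X^j$. Fix $N$ such that this number is less than $2^N$ for $j=N$.

A \emph{constraint} is a tuple $A=(A_1,\dots,A_k)$ from $\Def_X(M)$ with $A_i\cap Z_i=\emptyset$ for all $i$. Constraints are directed under coordinatewise inclusion, which we denote by $\le$. A \emph{system} is a tuple $(\theta_1(x,z),\dots,\theta_k(x,z))$ of $\LL_M$-formulas. It \emph{solves} $A$ if for some $c\in M$ the sets $\theta_i(M,c)$ cover $X$ and $\theta_i(M,c)\cap A_i=\emptyset$ for all $i$.

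If one system solves all constraints, then directedness and saturation give $c\in\bar M$ such that the $\theta_i(x,c)$ cover $X(\bar M)$ and each $\theta_i(x,c)$ is adherent to $Z_i$. We then conclude by Remark \ref{R:adherent}(3). So assume that no system does. A system solving a constraint solves all smaller ones, and therefore
\begin{equation}\label{E:escape}
\parbox{0.8\textwidth}{given a constraint $A$ and finitely many systems, there is a constraint $A'\ge A$ which none of them solves.}
\end{equation}

Say that an $\LL_M$-formula $U(y)$ is \emph{$(A,n)$-consistent} if
\[U(y)\wedge\bigwedge_{(a,i)\in P}\neg\phi_i(a,y)\]
is consistent for every set $P$ of at most $n$ pairs $(a,i)$ with $a\in A_i$. For fixed $A$ and $n$, this is an $M$-definable condition on the parameters of $U$. Hence for $\Sigma\subset\{1,\dots,k\}^j$ there is a system $\theta^{A,n,\Sigma}$ whose $i$-th formula, in the variables $x$ and $\bar z=(z_1,\dots,z_j)$, says:
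\begin{quote}
for some $\eta\in\Sigma$, none of the formulas $U_\eta(y,\bar z)\wedge\phi_l(x,y)$ with $l\neq i$ is $(A,n)$-consistent.
\end{quote}
Put $n_0=0$ and $n_{t+1}=kn_t+1$. Using \eqref{E:escape}, choose constraints $A^0\le\dots\le A^N$ such that $A^{t+1}$ is solved by none of the systems $\theta^{A^t,n_t,\Sigma}$, where $\Sigma\subset\{1,\dots,k\}^j$ and $j<N$.

\begin{claim*}
For each $j\le N$ there are $\bar a\in X^j$ and $\Sigma\subset\{1,\dots,k\}^j$ with $|\Sigma|\ge2^j$ such that $U_\eta(y,\bar a)$ is $(A^{N-j},n_{N-j})$-consistent for all $\eta\in\Sigma$.
\end{claim*}

For $j=0$ the empty conjunction is $(A^N,n_N)$-consistent, as witnessed by $b$. Suppose that $\bar a$ and $\Sigma$ have been found for some $j<N$. Put $t=N-j-1$ and let $(\theta_1,\dots,\theta_k)$ be the system $\theta^{A^t,n_t,\Sigma}$.

We first check that $\theta_i(M,\bar a)\cap A_i^{t+1}=\emptyset$. Suppose that $a$ lies in this intersection and let $\eta\in\Sigma$ witness $\theta_i(a,\bar a)$. For each $l\ne i$, let $P_l$ be a set of pairs showing that $U_\eta(y,\bar a)\wedge\phi_l(a,y)$ is not $(A^t,n_t)$-consistent. The set $P=\{(a,i)\}\cup\bigcup_{l\neq i}P_l$ consists of at most $n_{t+1}$ pairs coming from $A^{t+1}$. So some $b'$ satisfies $U_\eta(y,\bar a)$ together with all the conditions given by $P$. Now $\phi_l(a,b')$ holds for some $l$, and $l\ne i$ because $(a,i)\in P$. This contradicts the choice of $P_l$.

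Since the system does not solve $A^{t+1}$, some $a\in X$ lies in none of the sets $\theta_i(M,\bar a)$. This means that for every $\eta\in\Sigma$ and every $i$ there is $l\neq i$ such that $U_\eta(y,\bar a)\wedge\phi_l(a,y)$ is $(A^t,n_t)$-consistent. So each $\eta\in\Sigma$ has at least two such values $l$. The tuple $(\bar a,a)$ and the set of the corresponding sequences $(\eta,l)$ prove the claim for $j+1$.

The claim for $j=N$ contradicts the choice of $N$.
\end{proof}

\begin{cor}\label{C:twosided}
Let $\phi(x,y)$ be NIP and let $Z=\phi(M,b)$. Then $Z$ has an honest definition whose negation is honest. Consequently, there is a formula $\theta(x,z)$ such that for all $M$-definable sets $A\subset Z\subset B$ some $c\in M$ satisfies $A\subset\theta(M,c)\subset B$.
\end{cor}

\begin{proof}
Apply the theorem to $\phi$ and $\neg\phi$, obtaining $\theta(x,c')$ and its negation. Then $A(\bar M)\subset\theta(\bar M,c')\subset B(\bar M)$, and we find $c$ because $\M\prec\bar\M$.
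\end{proof}

The corollary holds in every expansion of $\M$, since $\phi$ remains NIP there. In this form it has a converse.

\begin{prop}\label{P:converse}
If an $\LL$-formula $\phi(x,y)$ has the independence property, then the conclusion of Corollary \ref{C:twosided} fails in some expansion of a model of $T$.
\end{prop}

\begin{proof}
Take a model $\M$ of cardinality $|T|$ containing a set $I$ of $|T|$ tuples, all of whose finite subsets are shattered by $\phi$. Split $I$ into sets $I_n$, $n\in\N$, of cardinality $|T|$. By counting, we can choose recursively $A_n\subset I_n$ which is not the intersection of $I_n$ with a set definable with parameters in $\M_n=(\M,(I_j,A_j)_{j<n})$. Expand $\M$ by all the $I_n$ and $A_n$. By compactness there is $Z=\phi(M,b)$ with $Z\cap I_n=A_n$ for all $n$. Any formula $\theta(x,z)$ is in the language of some $\M_n$, and then none of its instances lies between $A_n$ and the complement of $I_n\setminus A_n$.
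\end{proof}

\section{The honest topology on all global types}\label{S:topology}

In this section $T$ is NIP. The closed sets of $\HS$ are the intersections of sets $[\theta]$ with $\theta$ honest, and we write $\clh$ for the closure. We use two results from \cite{BFP22}.

\begin{fact}\label{F:BFP}
(1) \cite[Prop.\,5.6]{BFP22} The space $\HS$ is spectral. The proof uses NIP only through the existence of honest definitions.

(2) \cite[Prop.\,5.11]{BFP22} If $p\in\Inv$, then $\psi\in F_M(p)$ if and only if $p$ contains an honest formula with trace $\psi(M)$.
\end{fact}

For $p\in\SX$ consider the upward closed family
\[E(p)=\{Z\in\Ext_X(M) : \text{some formula in $p$ is adherent to } Z\}.\]

\begin{lemma}\label{L:E}
Let $p\in\SX$.
\begin{enumerate}[\upshape(1)]
\item $E(p)$ is the set of traces of the honest formulas in $p$.
\item $\clh(p)=\{p\}\cup\{q\in\Coh : E(p)\subset q\}$.
\item If $p\in\Coh$, then $E(p)=p$, and so $p$ is a closed point.
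\item $E(p)$ contains an ultrafilter of $\Ext_X(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\psi\in p$ is adherent to $Z$ and $\theta$ is an honest definition of $Z$, then $\psi\vee\theta\in p$ is an honest definition of $Z$. The other inclusion is clear.

(2) If $q\ne p$ is not finitely satisfiable, there is $\psi\in q\setminus p$ with empty trace. The honest formula $\neg\psi$ shows that $q\notin\clh(p)$. If $q$ is finitely satisfiable, then whether it contains a formula depends only on the trace, and (1) applies.

(3) This follows from (1), (2) and the existence of honest definitions.

(4) Otherwise every ultrafilter has a member outside $E(p)$. By compactness of $\Coh$, finitely many sets outside $E(p)$ cover $X$. As $E(p)$ is upward closed, we may take them pairwise disjoint. But $p$ contains one of the honest formulas that Theorem \ref{T:partition} attaches to this partition, a contradiction.
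\end{proof}

\begin{definition}
A \emph{boundary formula} is a formula adherent to both $Z$ and $X\setminus Z$ for some $Z\in\Ext_X(M)$. A global type is \emph{interior} if it contains no boundary formula. The interior types form a set $\Int$, which is closed in the Stone topology.
\end{definition}

Boundary formulas have empty trace, so finitely satisfiable types are interior.

\begin{theorem}\label{T:normal}
Let $T$ be NIP.
\begin{enumerate}[\upshape(1)]
\item If $p$ is interior, then $E(p)$ is an ultrafilter, that is, a type $\FF(p)\in\Coh$, and $\clh(p)=\{p,\FF(p)\}$. If $p$ is not interior, then it is a closed point.
\item The spectral space $\HS$ is normal, and so is every subspace $Y$ that is closed in the Stone topology.
\item Invariant types are interior. The map $\FF:\Int\to\Coh$ is a retraction which extends $F_M$ and is continuous for both the honest and the Stone topology.
\end{enumerate}
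In particular, the natural retraction of $\HS$ onto its closed points is $\FF$ on the interior types and the identity elsewhere.
\end{theorem}

\begin{proof}
(1) By Lemma \ref{L:E}(4), $E(p)$ contains an ultrafilter $q$. If some $Z\in E(p)$ is not in $q$, then $X\setminus Z\in E(p)$ too, and the conjunction of the two witnesses is a boundary formula in $p$. So $E(p)=q$ when $p$ is interior. If $p$ is not interior, then $E(p)$ contains two complementary sets and lies in no ultrafilter. In both cases the closure is given by Lemma \ref{L:E}(2).

(2) Let $C_1,C_2$ be disjoint closed subsets of $Y$; both are compact in the Stone topology. Let $\mathcal O_i$ be the family of sets containing $C_i$ which are open in the honest topology and clopen in the Stone topology. It is closed under finite intersections. If $C_1$ and $C_2$ cannot be separated in $Y$, then by compactness some $p\in Y$ belongs to all members of $\mathcal O_1\cup\mathcal O_2$.

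The set $\clh(p)$ meets $C_i$. Indeed, otherwise $C_i$ is covered by finitely many sets $[\neg\theta]$ with $\theta\in p$ honest, and their union is a member of $\mathcal O_i$ omitting $p$. By (1) the set $\clh(p)$ has at most two points, so $p$ lies in one of the two sets, say $C_1$. But then $\clh(p)\cap Y\subset C_1$, so $\clh(p)$ misses $C_2$, a contradiction.

(3) For invariant $p$, Fact \ref{F:BFP}(2) and Lemma \ref{L:E}(1) give $E(p)=F_M(p)$. Hence $p$ is interior and $\FF(p)=F_M(p)$. Given $Z\in\Ext_X(M)$, take $\theta$ with trace $Z$ such that $\theta$ and $\neg\theta$ are honest. Then $[\theta]$ is clopen in both topologies, and an interior type $p$ contains $\theta$ if and only if $Z\in\FF(p)$. Continuity follows.
\end{proof}

\begin{remark}
All types in $\SX$ are interior if and only if $\Ext_X(M)=\Def_X(M)$. Indeed, a formula adherent to a definable set and to its complement is inconsistent. Conversely, let $Z\in\Ext_X(M)$ be non-definable. By compactness some $a\in X(\bar M)$ avoids every $M$-definable subset of $Z$ and of $X\setminus Z$, and then $x=a$ is a boundary formula. Thus the domain of $\FF$ can be much larger than that of $F_M$. It is the whole space, for instance, over the real field or over a model of a stable theory.
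\end{remark}

\section{A retraction for all Keisler measures}\label{S:measures}

We continue to assume that $T$ is NIP, and in this section type spaces carry the Stone topology. Let $\Mes$ be the compact convex set of global Keisler measures on $X$, with the topology of pointwise convergence. We view its elements also as regular Borel measures on $\SX$, and types as Dirac measures. The subset $\Mfs$ consists of the measures which vanish on all formulas with empty trace. We identify them with the finitely additive probability measures on $\Ext_X(M)$.

\begin{fact}[{\cite[Sec.\,7.1]{Guide}}]\label{F:packing}
Given a measure $\mu(y)$, a formula $\phi(u,y)$ and $\varepsilon>0$, there is no infinite sequence $(a_i)$ such that $\mu(\phi(a_i,y)\mathbin\triangle\phi(a_j,y))>\varepsilon$ for all $i\ne j$.
\end{fact}

\subsection{Definable measures on heirs}
Types and measures over a model have \emph{invariant} global heirs, see \cite{CK12} and \cite[Sec.\,2]{CPS14}. We need a \emph{definable} measure on the heirs of a type, and we allow new parameters in its definition. The method is Keisler's construction of smooth extensions \cite{K87}, carried out inside a convex set of measures, as is done for translation invariant measures in \cite[Sec.\,5]{HPP08}.

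\begin{prop}\label{P:heir}
Let $b$ be a tuple from $\bar M$ of length at most $\lambda$. There are a global measure $\mu(y)$ and a set $B\supset M$ with $|B|\le\lambda$ such that:
\begin{enumerate}[\upshape(a)]
\item if $\chi(v,y)\in\LL_M$ and $\chi(m,b)$ holds for all $m\in M$, then $\mu(\chi(e,y))=1$ for all $e\in\bar M$;
\item for every $\phi(u,y)\in\LL_M$, the number $\mu(\phi(a,y))$ depends only on $\tp(a/B)$, and does so continuously.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\Pi$ be the set of formulas $\chi(e,y)$ occurring in (a). It is closed under conjunctions. Its members are consistent, because $\forall v\exists y\,\chi(v,y)$ holds in $\M$. So the set $\mathcal H$ of global measures satisfying (a) is nonempty, compact and convex.

\begin{claim*}
There are $\mu\in\mathcal H$ and $B\supset M$ with $|B|\le\lambda$ such that $\mu$ is the only element of $\mathcal H$ extending $\mu|_B$.
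\end{claim*}

Suppose not. We construct $\mu_i\in\mathcal H$ and an increasing chain of sets $B_i$, for $i\le\lambda^+$, with $\mu_j|_{B_i}=\mu_i|_{B_i}$ whenever $i\le j$. Start with $B_0=M$. At limit stages take the union of the sets and use the compactness of $\mathcal H$. Given $i<\lambda^+$, there is $\mu_i'\in\mathcal H$ which agrees with $\mu_i$ over $B_i$ and satisfies
\[|\mu_i(\phi_i(a_i,y))-\mu_i'(\phi_i(a_i,y))|>2\varepsilon_i\]
for some $\phi_i\in\LL$, some finite tuple $a_i$ and some rational $\varepsilon_i>0$. Put $\mu_{i+1}=(\mu_i+\mu_i')/2$ and $B_{i+1}=B_i\cup a_i$. For every $\psi(y)\in\LL_{B_i}$ we have $\mu_i(\psi)=\mu_i'(\psi)$, so the triangle inequality gives
\[\mu_{i+1}(\phi_i(a_i,y)\mathbin\triangle\psi(y))>\varepsilon_i.\]
Some pair $(\phi_i,\varepsilon_i)$ occurs for infinitely many $i$. Then $\mu_{\lambda^+}$ contradicts Fact \ref{F:packing}, and the claim is proved.

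Take $\mu$ and $B$ as in the claim, and fix $\phi(a,y)$ and $\varepsilon>0$. By uniqueness and compactness of the space of global measures, there are $\psi_1(y),\dots,\psi_n(y)\in\LL_B$ and $\chi(e,y)\in\Pi$ with the following property. Every global measure $\nu$ with $\nu(\psi_j)=\mu(\psi_j)$ for all $j$ and $\nu(\chi(e,y))=1$ satisfies
\[|\nu(\phi(a,y))-\mu(\phi(a,y))|<\varepsilon.\]
Let $\delta(u,v)\in\tp(a,e/B)$ specify which Boolean combinations of the formulas $\psi_j(y)$, $\phi(u,y)$ and $\chi(v,y)$ are consistent. Suppose that $\delta(a',e')$ holds. Then the finite Boolean algebras generated by these formulas at $(a,e)$ and at $(a',e')$ are isomorphic. Choose a point in each atom of the first algebra, and give it the $\mu$-measure of the corresponding atom of the second. The resulting measure $\nu$ satisfies
\[\nu(\psi_j)=\mu(\psi_j),\qquad \nu(\chi(e,y))=\mu(\chi(e',y))=1,\qquad \nu(\phi(a,y))=\mu(\phi(a',y)).\]
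Hence $|\mu(\phi(a',y))-\mu(\phi(a,y))|<\varepsilon$ whenever $a'$ satisfies the formula $\exists v\,\delta(u,v)$ of $\tp(a/B)$. This proves (b).
\end{proof}

\subsection{The retraction}
We first observe that continuity and compatibility with restriction to $M$ already force a map to extend $F_M$.

\begin{lemma}\label{L:unique}
Let $\rho:\SX\to\Mfs$ be continuous, with $\rho(p)|_M=p|_M$ for all $p$. If $\rho(p)(Z)>0$ for all $p\in[\psi]$, then $\psi$ is adherent to $Z$. Moreover, $\rho(p)=\FF(p)$ for every interior type $p$.
\end{lemma}

\begin{proof}
If $A\in\Def_X(M)$ is disjoint from $Z$ and $p\in[A]$, then $\rho(p)(A)=1$, so $\rho(p)(Z)=0$. This gives the first assertion. By continuity, $\rho(p)(Z)>0$ therefore implies $Z\in E(p)$. So for interior $p$ the measure $\rho(p)$ vanishes on all sets outside the ultrafilter $\FF(p)$.
\end{proof}

\begin{theorem}\label{T:measures}
Let $T$ be NIP. There are continuous affine maps
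\[\rho_X:\Mes\to\Mfs,\]
one for each $M$-definable set $X$, such that:
\begin{enumerate}[\upshape(1)]
\item $\rho_X(\nu)|_M=\nu|_M$ for every $\nu$;
\item $f_*\circ\rho_X=\rho_Y\circ f_*$ for every $M$-definable map $f:X\to Y$;
\item $\rho_X(\nu)=(\FF)_*\nu$ whenever $\nu$ is supported on $\Int$.
\end{enumerate}
In particular, $\rho_X$ is a retraction and it extends $F_M$.
\end{theorem}

\begin{proof}
Let $b$ enumerate a set of cardinality at most $\lambda$ in which all types over $M$ in finitely many variables are realized. Let $\mu$ be given by Proposition \ref{P:heir}. Every $Z\in\Ext_X(M)$ has the form $\phi(M,b)$ with $\phi(x,y)\in\LL_M$. By (b) there is a continuous function $e_Z:\SX\to[0,1]$ such that
\[e_Z(\tp(a/\bar M))=\mu(\phi(a,y))\quad\text{for all }a\in X(\bar M).\]
It is unique, because realized types are dense. It does not depend on $\phi$: if $\phi(M,b)=\phi'(M,b)$, apply (a) to $\phi\leftrightarrow\phi'$. If $\phi(M,b)$ and $\phi'(M,b)$ are disjoint, then (a) applies to $\neg(\phi\wedge\phi')$. We obtain the following identities, first on realized types and then everywhere:
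\[e_{Z\cup Z'}=e_Z+e_{Z'},\qquad e_D=1_{[D]},\qquad e_{f^{-1}(W)}=e_W\circ f_*.\]
Here $Z,Z'\in\Ext_X(M)$ are disjoint, $D\in\Def_X(M)$ and $W\in\Ext_Y(M)$. Define
\[\rho_X(\nu)(Z)=\int e_Z\,d\nu.\]
The identities show that $\rho_X(\nu)\in\Mfs$ and that (1) and (2) hold. The map $\rho_X$ is affine. It is continuous because each $e_Z$ is a uniform limit of locally constant functions.

By Lemma \ref{L:unique}, the restriction of $e_Z$ to $\Int$ is the characteristic function of $\{p:Z\in\FF(p)\}$, which gives (3). Finally, a finitely satisfiable measure is supported on $\Coh$, where $\FF$ is the identity.
\end{proof}

\subsection{Liftings}
To see how much of this survives for types, we pass to Boolean algebras.

\begin{definition}
A \emph{lifting} of a subalgebra $\mathcal B\subset\Ext_X(M)$ is a Boolean homomorphism $\ell$ from $\mathcal B$ to the $\bar M$-definable subsets of $X(\bar M)$ such that $\ell(Z)$ has trace $Z$ for all $Z\in\mathcal B$. It is \emph{honest} if $\Def_X(M)\subset\mathcal B$ and $\ell(D)=D(\bar M)$ for all $D\in\Def_X(M)$.
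\end{definition}

A continuous retraction $r:\SX\to\Coh$ gives a lifting of $\Ext_X(M)$, determined by $[\ell(Z)]=\{p:Z\in r(p)\}$. A continuous map $r:\SX\to\Coh$ with $r(p)|_M=p|_M$ is a retraction by Lemma \ref{L:unique}, and its lifting is honest. The next proof is the usual zero-dimensional selection argument.

\begin{cor}\label{C:countable}
Every subalgebra of $\Ext_X(M)$ generated by $\Def_X(M)$ and countably many sets $Z_0,Z_1,\dots$ has an honest lifting.
\end{cor}

\begin{proof}
For $\eta\in2^n$, let $Z_\eta$ be the corresponding intersection of the sets $Z_0,\dots,Z_{n-1}$ and their complements. We choose definable sets $C_\eta$ such that $e_{Z_\eta}>0$ on $[C_\eta]$, starting with $C_\emptyset=X(\bar M)$. Since $e_{Z_\eta}=e_{Z_{\eta0}}+e_{Z_{\eta1}}$, the open sets $\{e_{Z_{\eta0}}>0\}$ and $\{e_{Z_{\eta1}}>0\}$ cover $[C_\eta]$. So $C_\eta$ splits into two disjoint definable sets $C_{\eta0}$ and $C_{\eta1}$ as required.

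By Lemma \ref{L:unique}, each $C_\eta$ is adherent to $Z_\eta$, and its trace is $Z_\eta$ by Remark \ref{R:adherent}(3). For $D_\eta\in\Def_X(M)$ put
\[\ell\Big(\bigcup_{\eta\in2^n}D_\eta\cap Z_\eta\Big)=\bigcup_{\eta\in2^n}D_\eta(\bar M)\cap C_\eta.\]
This is compatible with increasing $n$, and by adherence it does not depend on the choice of the $D_\eta$. It defines an honest lifting.
\end{proof}

\section{Limits of the results}\label{S:limits}

\subsection{No retraction for types}
Let $\M$ be an o-minimal expansion of an ordered group and let $X=M^2$. Fix a proper nonzero convex subgroup $H$, with quotient map $\pi:M\to G=M/H$. For $g\in G$, the initial segment $I_g=\{w\in M:\pi(w)\le g\}$ has no maximum, and its complement has no minimum. Let
\[c_g=\{w\in\bar M: I_g<w<M\setminus I_g\}.\]
These sets are convex, $c_g<c_{g'}$ for $g<g'$, and $c_g+m=c_{g+\pi(m)}$ for $m\in M$. In particular $c_g$ is invariant under translation by $H$, so it is open. A definable subset of $\bar M$ has finitely many boundary points, and therefore
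\begin{equation}\label{E:cut}
\parbox{0.8\textwidth}{if it has no boundary point in $c_g$, then it contains or avoids some interval $[w_1,w_2]$ with $w_1\in I_g$ and $w_2\in M\setminus I_g$.}
\end{equation}
For $s,t\in G$ and $m\in M$ consider the externally definable sets
\[U_s=\{(u,w):\pi(w-u)\le s\},\quad V_t=\{(u,w):\pi(w+u)\le t\},\quad L_m=\{m\}\times M.\]
The fibres of $U_s$ and $V_t$ over $m$ are $I_{s+\pi(m)}$ and $I_{t-\pi(m)}$, respectively.

Let $Y\subset\bar M^2$ be definable with trace $U_s$. By \eqref{E:cut}, for each $m\in M$ the fibre $Y_m$ has a boundary point in $c_{s+\pi(m)}$. Let $a_Y(m)$ be the least one. If $Y$ has trace $V_t$, define $a_Y(m)$ in the same way, using $c_{t-\pi(m)}$.

\begin{lemma}\label{L:monotone}
If $Y$ has trace $U_s$, then $a_Y$ is strictly increasing on each coset of $H$, with finitely many exceptions. If $Y$ has trace $V_t$, then $a_Y$ is strictly decreasing on each coset of $H$, with finitely many exceptions.
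\end{lemma}

\begin{proof}
The reflection $u\mapsto-u$ reduces the second statement to the first. By cell decomposition and the monotonicity theorem \cite[Ch.\,3]{vdD98}, we can partition $\bar M$ into a finite set and finitely many open intervals $J$ as follows. For $u\in J$, the boundary of $Y_u$ is $\{f_1(u),\dots,f_r(u)\}$, where the definable functions $f_i(u)$ and $f_i(u)-u$ are each constant or strictly monotone on $J$. The sets
\[K_{J,i}=\{m\in J\cap M: f_i(m)-m\in c_s\}\]
are then convex in $M$.

A convex subset of $M$ meets at most two cosets without containing them. Discard these cosets for each of the sets $J\cap M$ and $K_{J,i}$. Discard also the cosets which meet the finite set or which equal some $K_{J,i}$.

A remaining coset $\Gamma$ lies in one interval $J$, and the set of indices $i$ with $f_i(m)\in c_{s+\pi(m)}$ is the same for all $m\in\Gamma$. For such an index, $K_{J,i}$ properly contains $\Gamma$, so it has elements $m_1,m_2$ with $\pi(m_1)<\pi(m_2)$. Then $f_i(m_1)<f_i(m_2)$, whence $f_i$ is strictly increasing on $J$. Thus on $\Gamma$ the function $a_Y$ is the minimum of finitely many strictly increasing functions.
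\end{proof}

The counting at the end of the next proof is the classical one of Sierpi\'nski and Kuratowski, see \cite{Ku51}.

\begin{theorem}\label{T:noretract}
Let $\M$, $X$ and $G$ be as above.
\begin{enumerate}[\upshape(1)]
\item If $|G|\ge\aleph_1$, then some subalgebra of $\Ext_X(M)$ generated by $\Def_X(M)$ and $\aleph_1$ sets has no honest lifting. Hence no Stone-continuous map $\SX\to\Coh$ preserves restrictions to $M$.
\item If $|G|\ge\aleph_2$, then $\Ext_X(M)$ has no lifting. Hence $\Coh$ is not a retract of the Stone space $\SX$.
\end{enumerate}
\end{theorem}

Part (1) applies to every real closed field properly containing $\mathbb R$, with $H$ the infinitesimals. Part (2) applies to every $\aleph_2$-saturated $\M$, with $H$ the convex subgroup generated by a nonzero element.

\begin{proof}
For each $\gamma\in G$ fix two elements $m_\gamma<m'_\gamma$ of the coset $\gamma$. Let $\ell$ be a lifting of an algebra containing $\Def_X(M)$, and let $s,t\in G$ be such that $\ell(U_s)$ and $\ell(V_t)$ are defined. Put $\gamma=(t-s)/2$ and $g=(s+t)/2$. We claim that one of the following holds:
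\begin{enumerate}[(i)]
\item $\gamma$ is one of the exceptional cosets of Lemma \ref{L:monotone} for $\ell(U_s)$;
\item $\gamma$ is one of the exceptional cosets for $\ell(V_t)$;
\item $\{m\}\times c_g\not\subset\ell(L_m)$ for some $m\in\{m_\gamma,m'_\gamma\}$.
\end{enumerate}
Suppose that all three fail and let $m\in\{m_\gamma,m_\gamma'\}$. Both $U_s$ and $V_t$ have fibre $I_g$ over $m$, so $U_s\cap L_m=V_t\cap L_m$. Applying $\ell$, and using that (iii) fails, we see that the fibres of $\ell(U_s)$ and $\ell(V_t)$ over $m$ agree on the open set $c_g$. So $a_{\ell(U_s)}(m)=a_{\ell(V_t)}(m)$ for both values of $m$. This is impossible, since one function is strictly increasing on $\gamma$ and the other is strictly decreasing. The claim follows.

For fixed $s$, only finitely many $t$ satisfy (i). For fixed $t$, only finitely many $s$ satisfy (ii). For fixed $t-s$, only finitely many pairs satisfy (iii). Indeed, the fibre of $\ell(L_m)$ over $m$ contains $M$, so by \eqref{E:cut} it contains all but finitely many of the sets $c_g$. If $\ell$ is honest, then (iii) never holds.

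Fix subsets $G_0,G_1\subset G$ of cardinalities $\aleph_0$ and $\aleph_1$.

(1) Suppose that $\ell$ is an honest lifting of the algebra generated by $\Def_X(M)$ and the sets $U_s$ and $V_t$ with $s\in G_0$ and $t\in G_1$. Choose $t\in G_1$ such that (i) fails for all $s\in G_0$. Then choose $s\in G_0$ such that (ii) fails. The pair $(s,t)$ contradicts the claim.

(2) Suppose that $\ell$ is a lifting of $\Ext_X(M)$. For each $(s,t)\in G_0\times G_1$ there are only finitely many $d\in G$ such that $(s+d,t+d)$ satisfies (iii). Since $|G|\geq\aleph_2$, there is $d$ such that (iii) fails on all of $(G_0+d)\times(G_1+d)$. Now choose $t$ and $s$ from these translates as in (1).
\end{proof}

Part (1) shows that countability in Corollary \ref{C:countable} is optimal.

\subsection{The role of NIP}
The honest topology makes sense in any theory. Our first example shows that normality can fail without NIP, even for invariant types and even when honest definitions exist.

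\begin{example}\label{Ex:notnormal}
Let $q_1\ne q_2$ be nonprincipal ultrafilters on $\N$, and let $\mathcal A$ be the Boolean algebra of the sets which belong to both or to neither. Let $\M$ have a sort $X=\N$ with a predicate for each member of $\mathcal A$, a sort $\mathrm{Fin}$ for the finite subsets of $\N$, and the membership relation.

Every $\bar M$-definable subset of $X(\bar M)$ agrees with some $D\in\mathcal A$ outside some $c\in\mathrm{Fin}(\bar M)$. To see this, fix $\theta(x,z)$ and let $\mathcal A_0$ be the finite algebra generated by the predicates occurring in it. For parameters in $M$, let $c$ be the finite set of all numbers involved in them. A transposition of two points outside $c$ in the same atom of $\mathcal A_0$ preserves the set defined by $\theta$. So this set agrees outside $c$ with a member of $\mathcal A_0$. This is a first-order statement, and it transfers to $\bar\M$.

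Every $Z\subset\N$ has an honest definition $x\in c$. Indeed, by compactness there is $c\supset Z$ contained in $D(\bar M)$ for all $D\in\mathcal A$ with $D\supset Z$. Parts (1)--(3) of Lemma \ref{L:E} only use honest definitions, so $q_1$ and $q_2$ are closed points of $\HS$.

The sets in $q_1\cap q_2$, together with the formulas $x\notin c$ for $c\in\mathrm{Fin}(\bar M)$, determine a complete $M$-invariant type $p$. Let $\theta\in p$ be honest. It agrees with some $D\in q_1\cap q_2$ outside some $c$. Suppose that $D\setminus\theta(M)$ is infinite. Splitting it into three infinite pieces, we find an infinite $D'\subset D\setminus\theta(M)$ in neither ultrafilter, so that $D'\in\mathcal A$. Then $\theta(\bar M)$ contains the nonempty set $D'(\bar M)\setminus c$, against honesty. So $D\setminus\theta(M)$ is finite and $\theta(M)\in q_1\cap q_2$.

Therefore $q_1,q_2\in\clh(p)$, and all neighbourhoods of these two closed points contain $p$. Neither $\HS$ nor its subspace of invariant types is normal.
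\end{example}

In view of Proposition \ref{P:converse}, one might expect that normality over all models, together with the description of the closed invariant types, implies NIP. It does not. We use Bogolyubov's lemma.

\begin{fact}[{\cite[Ch.\,4]{TV06}}]\label{F:Bog}
For every $k$ there is $d$ such that, for all $n$ and all $P\subset\mathbb F_2^n$ with $|P|\ge2^n/k$, the set $P+P+P+P$ contains a subspace of codimension at most $d$.
\end{fact}

\begin{prop}\label{P:IP}
There is a many-sorted theory with the independence property such that, for every model $\M$ and every $M$-definable set $X$, the space $\HS$ is spectral and normal, and $\Inv=\Coh$ is Hausdorff in the honest topology.
\end{prop}

\begin{proof}
Let $\M_n$ be the structure whose sorts are obtained from $\{1,\dots,n\}$ by iterating binary products and power sets, equipped with the projections and the membership relations. Let $T$ be the theory of a nonprincipal ultraproduct of the $\M_n$. Membership has the independence property. In every model of $T$, each definable subset of a sort $S$ is given by an element of the sort $\mathcal P(S)$. We may assume that $X$ is a subset of a single sort $S$.

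In the terminology of the proof of Theorem \ref{T:partition}, the system $(x\in z_1,\dots,x\in z_k)$ solves every constraint: take $z_i=X\setminus A_i$. So all finite partitions into externally definable sets are traces of honest partitions. This is all that is used in Fact \ref{F:BFP}(1), Lemma \ref{L:E} and Theorem \ref{T:normal}(1)--(2). Hence $\HS$ is spectral and normal, and its subspace $\Coh$ is Hausdorff.

It remains to show that an $M$-invariant type $p$ on $S$ is finitely satisfiable. View $\mathcal P(S)$ as an $\mathbb F_2$-vector space under symmetric difference, and let $k$ and $d$ be as in Fact \ref{F:Bog}. The following holds in every $\M_n$:
\begin{quote}
for each partition of $\mathcal P(S)$ into $k$ parts there are a part $P$ and a set $C\subset S$ with $|C|\le d$ such that $S\setminus C\in P+P+P+P$.
\end{quote}
Indeed, for a largest part $P$, the set $P+P+P+P$ contains a subspace $V$ of codimension at most $d$. The singletons span $\mathcal P(S)/V$, so $S$ is congruent modulo $V$ to a set $C$ with at most $d$ elements. The displayed statement is first-order, so it holds in $\M$ for $M$-definable partitions, with $C$ a finite subset of $M$.

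Suppose that $p$ contains $x\in e$ for some $e\in\mathcal P(S)(\bar M)$ with empty trace. Then $e$ is disjoint from every such $C$. By saturation there are $c_1,\dots,c_4\in\mathcal P(S)(\bar M)$, all of the same type over $M$, with $e\subset c_1+c_2+c_3+c_4$. By invariance, $p$ contains all four formulas $x\in c_i$ or none of them. In both cases it contains $x\notin c_1+c_2+c_3+c_4$, a contradiction.
\end{proof}

\end{document}
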